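\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}\def\F{{\mathbb F}}
\def\cF{{\mathscr F}}\def\cE{{\mathscr E}}\def\cG{{\mathscr G}}
\def\cO{{\mathscr O}}\def\cH{{\mathscr H}}\def\cC{{\mathscr C}}
\def\End{{\mathrm{End}}}\def\GL{{\mathrm{GL}}}\def\Frob{{\mathrm{Frob}}}
\def\Ker{{\mathrm{Ker}}}\def\Image{{\mathrm{Im}}}
\def\Ql{\overline{\Q}_\ell}\def\tO{\widetilde O}

\begin{document}
\title{Computing Frobenius traces of $\ell$-adic sheaves and Hecke eigenvalues over function fields in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hecke operator at a place of degree $n$ of a function field is a sum over exponentially many cosets. We show that its eigenvalue on any fixed cuspidal eigenform on $\GL_r$ with central character of finite order can be computed exactly in $\tO(n^3)$ bit operations. More generally, for any fixed $\ell$-adic sheaf with algebraic Frobenius eigenvalues on an $m$-dimensional variety over a finite field, the Frobenius polynomial at a point of degree $n$ can be computed in $\tO(n^{m+2})$ bit operations. The sheaf is not assumed to come from geometry.
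\end{abstract}

\section{Introduction}
Let $k=\F_q$ be a finite field of characteristic $p$, and $k_n$ its extension of degree $n$. Let $X$ be a scheme of finite type over $k$, and $\cF$ a constructible Weil $\Ql$-sheaf on $X$, where $\ell\ne p$. A point $x\in X(k_n)$ has the {\it Frobenius polynomial}
\[
P_x(\cF,T):=\det(1-T\,\Frob_x\mid\cF_{\overline x}).
\]
We call $\cF$ {\it algebraic} if all these polynomials have algebraic coefficients. When $X$ is a curve, they include, by L.~Lafforgue's theorem \cite{Laf}, the Hecke polynomials of all cuspidal automorphic representations of $\GL_r$ over $k(X)$ with central character of finite order.

The point $x$ and the polynomial $P_x(\cF,T)$ both have $O(n)$ bits, so one may ask for an algorithm whose running time is polynomial in $n$. Over $\Q$, the analogous question was answered by Schoof \cite{Sch} for elliptic curves, and by Couveignes, Edixhoven and their collaborators \cite{CE} for Ramanujan's $\tau$-function. In fixed characteristic, the zeta functions of the fibers of a family of varieties can be computed in polynomial time by $p$-adic methods; see Kedlaya \cite{Ke1}, Lauder--Wan \cite{LW}, Lauder \cite{Lau}, Hubrechts \cite{Hu} and Harvey \cite{Ha}.

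These methods start from equations of a variety, and a general sheaf does not provide any. On a curve, Lafforgue finds $\cF$ as a subquotient of the cohomology of moduli of shtukas, but counting points does not separate it from the other constituents. In higher dimension it is open whether $\cF$ comes from geometry at all (\cite[Question 1.4]{Dr}). One can instead apply a Hecke operator to a cusp form, but the first Hecke operator at a place of degree $n$ has $(q^{rn}-1)/(q^n-1)$ terms. For $q=2$, $r=3$ and $n=100$, this exceeds $2^{200}$. We answer the question for every algebraic sheaf.

\medskip

\noindent{\bf Main result}.
{\it Let $X$ be a scheme of finite type over $k$ of dimension at most $m$, where $m\geq1$, and let $\cF$ be an algebraic constructible Weil $\Ql$-sheaf on $X$. There are a number field $E$ and a deterministic algorithm which, given $x\in X(k_n)$, computes
\[
P_x(\cF,T)\in E[T]
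\]
exactly, with bit complexity $\tO(n^{m+2})$ for fixed $X$ and $\cF$.}

\medskip

Here $\tO$ suppresses powers of logarithms. There is no condition on the rank, the ramification or the slopes of $\cF$, or on $p$. The steps of the algorithm are listed in \S\ref{alg-sect}.

We give two examples, for which we know of no earlier polynomial bound in this generality.
\begin{enumerate}
\item[(a)] Let $\pi$ be a cuspidal automorphic representation of $\GL_r$ over a global function field, with central character of finite order. By \cite{Laf} and the case $m=1$, {\it the Hecke eigenvalues of $\pi$ at an unramified place of degree $n$ can be computed in $\tO(n^3)$ bit operations}. This is the exponent of Kedlaya's algorithm for hyperelliptic curves, and it does not depend on $r$.
\item[(b)] Let $f:Y\to X$ be separated of finite type. The sheaf $R^if_!\Ql$ is algebraic by \cite[\S3.3]{De1}. Hence {\it the Frobenius polynomial of each group $H^i_c(Y_{\overline x},\Ql)$ can be computed in $\tO(n^{m+2})$ bit operations}. The fibers may be singular or non-proper, in which case the zeta function gives only the alternating product of these polynomials.
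\end{enumerate}

The proof begins by replacing $\cF$ with its crystalline companion, an overconvergent $F$-isocrystal. For curves this exists by Abe \cite{Abe}. For $m\geq2$ we rely on Kedlaya's preprint \cite{Ke6}. The companion is described by connection matrices $A_i$ and a Frobenius matrix $F$. Overconvergence says that $F$ is, modulo $p^N$, a matrix of polynomials of degree $O(N)$. This is the fact underlying the deformation method \cite{Lau}, \cite{KT}, in which one knows the $A_i$ and one value of $F$, and solves a linear differential equation.

In our situation neither is known. The existence theorem gives series with $p$-adic coefficients, and does not say how to compute them. We therefore treat both the $A_i$ and $F$ as unknowns of a quadratic system of equations. By the theory of weights, its solution has no infinitesimal deformations other than changes of basis and constant twists (cf.\ \cite[\S2.7]{Ke6}). Our main step, Theorem \ref{htpy-thm}, turns this vanishing into an approximate homotopy operator which is given by a {\it finite formula}. It yields an iteration which gains one digit at each step and preserves a fixed radius of overconvergence, so that the degrees stay linear in the precision.

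A connection which is constrained by its Frobenius structure already appears in Dwork's accessory parameter problem for equations of rank two \cite{Beu}. The operator $\psi$ and its compactness are due to Dwork \cite{Dw} and Serre \cite{Se}. The passage from infinitesimal rigidity to an open orbit follows a classical pattern \cite{NR}.

The algorithm contains finitely many constants which depend on $\cF$, such as the first digits of $A_i$ and $F$. We prove that they exist, but we give neither a bound for them nor a procedure for finding them. In particular, the dependence of the running time on the conductor is not addressed here.

\section{Frobenius polynomials of $\ell$-adic sheaves}
\subsection{Conventions}
$\Frob_x$ is the geometric Frobenius of $k_n$. The input of the algorithm is an irreducible polynomial over $k$ which defines $k_n$, together with the coordinates of $x$ in one of finitely many fixed affine charts. The output is written in a fixed $\Q$-basis of $E$.

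Let $W(k)$ be the Witt ring, and $K$ a finite extension of $W(k)[1/p]$ with valuation ring $O_K$ and $|p|=p^{-1}$. Our $F$-isocrystals have coefficients in $K$, and their Frobenius structures are $K$-linear and relative to the $q$-th power map. An element of $K$ is called {\it explicit} if it is algebraic over $\Q$. Explicit elements are dense in $K$, and each of them can be computed modulo $p^N$ in $\tO(N)$ bit operations by Newton's method.

\subsection{Crystalline companions}
In this subsection $X$ is smooth and connected of dimension $m\geq 1$.

\begin{thm}[L.~Lafforgue, Deligne, Abe, Kedlaya]\label{comp-thm}
Let $\cF$ be an irreducible lisse Weil $\Ql$-sheaf of rank $r$ on $X$ whose determinant has finite order.
\begin{enumerate}
\item[$(1)$] All $P_x(\cF,T)$ have coefficients in one number field $E$. If $x\in X(k_n)$ and $\alpha$ is a reciprocal root of $P_x(\cF,T)$, then $q^{rn}\alpha$ is an algebraic integer, and all complex conjugates of $\alpha$ have absolute value $1$.
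\item[$(2)$] There are a field $K\supset E$ as above and an overconvergent $F$-isocrystal $\cE$ on $X$ with coefficients in $K$, such that $P_x(\cE,T)=P_x(\cF,T)$ for all $x$.
\end{enumerate}
\end{thm}
\begin{proof}
For (1), see \cite[VII.6, VII.7]{Laf} and \cite{De2}. For (2), see \cite[\S4.4]{Abe} if $m=1$, and \cite[Theorem 0.1.1]{Ke6} in general.
\end{proof}

We write $H^i(\cG)$ for the rigid cohomology of an overconvergent $F$-isocrystal $\cG$, or for the \'etale cohomology over $\overline k$ of a lisse sheaf $\cG$. In both cases it is finite-dimensional and carries a Frobenius $\varphi$. We use two further facts, valid in both theories (\cite[\S3.3]{De1}, \cite{Ke3}, \cite[\S\S8--10]{Ke4}). If $\cG$ is pure of weight $0$, then $H^i(\cG)$ has weights $\geq i$. Moreover, the trace formula and Poincar\'e duality give
\begin{equation}\label{trace-eq}
L(\cG,T)=\prod_i\det\bigl(1-q^m\varphi^{-1}T\mid H^i(\cG^\vee)\bigr)^{(-1)^{i+1}}.
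\end{equation}

\begin{prop}\label{rigid-prop}
An $F$-isocrystal $\cE$ as in Theorem \ref{comp-thm} has the following properties.
\begin{enumerate}
\item[\rm(R1)] $\varphi-1$ is injective on $H^1(\cE\otimes\cE^\vee)$.
\item[\rm(R2)] $H^0(\cE\otimes\cE^\vee)=K\cdot\mathrm{id}+(\varphi-1)H^0(\cE\otimes\cE^\vee)$.
\end{enumerate}
\end{prop}
\begin{proof}
Both $\cE\otimes\cE^\vee$ and $\cF\otimes\cF^\vee$ are self-dual and pure of weight $0$. Hence $1$ is not an eigenvalue of $\varphi$ on their $H^i$ for $i\geq1$, which gives (R1). By \eqref{trace-eq}, the multiplicity of the eigenvalue $1$ on $H^0$ is the order of the pole of the $L$-function at $T=q^{-m}$. The two $L$-functions agree, so we may compute this multiplicity on the $\ell$-adic side.

By Chevalley's theorem on tensor products, $\cF\otimes\cF^\vee$ is semisimple, so $\varphi$ acts semisimply on its $H^0$. The fixed space is $\End(\cF)=\Ql$. The multiplicity is therefore one. Thus the generalized eigenspace for $1$ in $H^0(\cE\otimes\cE^\vee)$ is $K\cdot\mathrm{id}$, and (R2) follows.
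\end{proof}

\section{$F$-isocrystals on standard varieties}
\subsection{Setting}\label{set-sect}
Write $t=(t_1,\ldots,t_m)$. We call a connected $k$-scheme $U$ {\it standard} if it is given as
\[
U=\mathrm{Spec}\ k[t_1^{\pm1},\ldots,t_m^{\pm1}][z_1,z_2]/(\overline h_1,\overline h_2),
\]
where $\overline h_1\in k[t][z_1]$ is monic in $z_1$, $\overline h_2\in k[t,z_1][z_2]$ is monic in $z_2$, and each $\partial\overline h_j/\partial z_j$ is a unit on $U$. Thus $U$ is finite \'etale over a torus. Such varieties suffice for our purpose (Appendix A). We fix monic liftings $h_1,h_2$ of the same shape with explicit coefficients in $W(k)$.

For a real number $\eta\geq1$, let $\cO_\eta$ be the Banach algebra of series $f=\sum_{v\in\Z^m}a_vt^v$ over $K$ such that $|a_v|\eta^{|v|}\to0$, with the norm
\[
\|f\|_\eta:=\max_v|a_v|\eta^{|v|},\qquad |v|:=|v_1|_\infty+\cdots+|v_m|_\infty.
\]
We call $|v|$ the degree of $t^v$, and $\|\cdot\|_1$ the Gauss norm. For $\eta>1$ and $C>0$ fixed,
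\begin{equation}\label{tail-eq}
\|f\|_\eta\leq C\quad\Longrightarrow\quad f\equiv(\text{a Laurent polynomial of degree }O(N))\mod p^N,
\end{equation}
where congruences refer to the Gauss norm. For $\eta'>\eta$ the inclusion $\cO_{\eta'}\to\cO_\eta$ is compact, being the norm limit of its truncations.

Put $R_\eta:=\cO_\eta[z_1,z_2]/(h_1,h_2)$. It is free over $\cO_\eta$, with a basis $e_1,\ldots,e_s$ of monomials in $z_1,z_2$. We give it the maximum norm of the coordinates, and use the same convention for matrices and direct sums. Put $\cO^\dag:=\bigcup_{\eta>1}\cO_\eta$ and $R^\dag:=\bigcup_{\eta>1}R_\eta$. Then $R^\dag$ is the Monsky--Washnitzer algebra of $U$ with coefficients in $K$.

Weak completions are henselian along $p$ (\cite[\S2]{Put}). Hence the $\partial h_j/\partial z_j$ are units in $R^\dag$, the derivations $\theta_i:=t_i\partial/\partial t_i$ extend to $R^\dag$, and the $K$-linear substitution $t_i\mapsto t_i^q$ extends uniquely to an endomorphism $\sigma$ of $R^\dag$ with $\sigma(z_j)\equiv z_j^q$ mod $p$. These operators do not increase the Gauss norm, and $\theta_i\sigma=q\sigma\theta_i$.

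The relative Frobenius of an \'etale map is an isomorphism, so $\sigma(e_1),\ldots,\sigma(e_s)$ is again an $\cO^\dag$-basis of $R^\dag$. Define $\psi$ on $\cO^\dag$ and on $R^\dag$ by
\[
\psi\Bigl(\sum_v a_vt^v\Bigr):=\sum_va_{qv}t^v,\qquad
\psi\Bigl(\sum_af_a\sigma(e_a)\Bigr):=\sum_a\psi(f_a)e_a\quad(f_a\in\cO^\dag).
\]
Let $I:=\{0,\ldots,q-1\}^m$. Every $f\in R^\dag$ is uniquely of the form $\sum_{v\in I}t^v\sigma(g_v)$, and $g_v=\psi(t^{-v}f)$.

\subsection{The matrices $A_i$ and $F$}\label{mat-sect}
Until the end of \S\ref{iter-sect}, let $\cE$ be an overconvergent $F$-isocrystal of rank $r$ on $U$ which satisfies (R1) and (R2), and whose underlying $R^\dag$-module is free. We refer to \cite{LS} for the description of $\cE$ and its cohomology by modules with connection. In a basis, the connection is $\theta_i+A_i$ and the Frobenius is $F\sigma$, where $A_i\in M_r(R^\dag)$ and $F\in\GL_r(R^\dag)$ satisfy
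\begin{equation}\label{main-eq}
\theta_iA_j-\theta_jA_i+[A_i,A_j]=0,\qquad \theta_iF+A_iF-qF\sigma(A_i)=0.
\end{equation}
A change of basis $\gamma$ together with a constant twist $\lambda\in K^\times$ acts on the solutions by
\begin{equation}\label{gauge-eq}
(A_i,F)\longmapsto\bigl(\gamma^{-1}\theta_i\gamma+\gamma^{-1}A_i\gamma,\ \lambda\gamma^{-1}F\sigma(\gamma)\bigr).
\end{equation}
The choice $(\gamma,\lambda)=(F,1)$ replaces $A_i$ with $q\sigma(A_i)$. After repeating it, we may and do assume $\|A_i\|_1\leq1$.

Let $x\in U(k_n)$, and let $\sigma_n$ be the $q$-th Frobenius of $W(k_n)$, extended $K$-linearly to $K\otimes_{W(k)}W(k_n)$. Let $\tilde x$ be the lifting of $x$ whose $t$-coordinates are Teichm\"uller representatives and whose $z$-coordinates solve $h_1=h_2=0$. Then $(\sigma f)(\tilde x)=\sigma_n(f(\tilde x))$ for $f\in R^\dag$, and
\begin{equation}\label{norm-eq}
P_x(\cE,T)=\det(1-TF_x),\qquad F_x:=F(\tilde x)\,\sigma_n(F(\tilde x))\cdots\sigma_n^{n-1}(F(\tilde x)).
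\end{equation}
Under \eqref{gauge-eq}, the matrix $F_x$ becomes $\lambda^n\gamma(\tilde x)^{-1}F_x\gamma(\tilde x)$.

\subsection{Operators on $\cE\otimes\cE^\vee$}
Put $V:=M_r(R^\dag)$ and $V_\eta:=M_r(R_\eta)$. For $g\in V$ define
\[
D_ig:=\theta_ig+[A_i,g],\qquad\varphi g:=F\sigma(g)F^{-1},\qquad\psi_Fg:=\psi(F^{-1}gF).
\]
For $\alpha=(\alpha_i)\in V^m$, write $Dg:=(D_ig)_i$ and $D\alpha:=(D_i\alpha_j-D_j\alpha_i)_{i<j}$, and let $\varphi,\psi_F$ act componentwise. In the basis $dt_i/t_i$, the de Rham complex of $\cE\otimes\cE^\vee$ begins with
\[
V\overset{D}{\longrightarrow}V^m\overset{D}{\longrightarrow}V^{m(m-1)/2},
\]
and the Frobenius acts on its first two terms by $\varphi$ and $q\varphi$.

By \eqref{main-eq} we have $D_i\varphi=q\varphi D_i$, hence $D_i(t^v\varphi g)=t^v\varphi((v_i+qD_i)g)$. Together with the decomposition in \S\ref{set-sect}, this gives, for $v\in I$,
\begin{gather}
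f=\sum_{v\in I}t^v\varphi\psi_F(t^{-v}f),\qquad
\psi_F(t^{-v}\varphi g)=\begin{cases}g&v=0\\0&v\ne0,\end{cases}\label{dec-eq}\\
\psi_F(t^{-v}D_if)=(v_i+qD_i)\psi_F(t^{-v}f).\label{comm-eq}
\end{gather}

\begin{lem}\label{radius-lem}
For $\rho>1$ close enough to $1$ and $\tau:=\rho^q$, the following hold.
\begin{enumerate}
\item[$(1)$] $A_i,F^{\pm1}\in V_\tau$, and $\theta_i,D_i$ are bounded on $V_\eta$ for $1\leq\eta\leq\tau$.
\item[$(2)$] $\sigma,\varphi:V_{\eta^q}\to V_\eta$ and $\psi_F:V_\eta\to V_{\eta^q}$ are bounded for $1\leq\eta\leq\rho$.
\item[$(3)$] For an integer $0<a<q$, the operator $a+qD_i$ is invertible on $V_\tau$, with inverse $a^{-1}\sum_{j\geq0}(-qD_i/a)^j$.
\end{enumerate}
\end{lem}
\begin{pf}
\end{pf}
\begin{proof}
Take $\rho$ so close to $1$ that $\cO_\tau$ contains the coordinates of $A_i$, $F^{\pm1}$ and $\theta_ie_a$, and the entries of the transition matrices in both directions between the bases $(e_a)$ and $(\sigma(e_a))$. Then (1) and (2) follow from the corresponding facts for $\theta_i$, $\sigma$ and $\psi$ on the rings $\cO_\eta$.

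In coordinates, $D_i$ is $\theta_i$ plus a matrix over $\cO^\dag$ of Gauss norm $\leq1$. For $f\in\cO^\dag$ one has $\|f\|_\eta\to\|f\|_1$ as $\eta\to1$. We can therefore arrange $\|D_i\|<p$ on $V_\tau$. As $|q/a|\leq p^{-1}$, (3) follows.
\end{proof}

We fix $\rho$ and $\tau$ as in this proof from now on.

\section{The deformation complex}
\subsection{A homotopy given by a finite formula}
Consider the Banach spaces
\[
B^0:=V_\tau\oplus K,\qquad B^1:=V_\tau^m\oplus V_\rho,\qquad B^2:=V_\tau^{m(m-1)/2}\oplus V_\rho^m
\]
and the bounded operators $d_0:B^0\to B^1$ and $d_1:B^1\to B^2$ given by
\[
d_0(g,c):=(Dg,\ \varphi g-g+c),\qquad d_1(\alpha,f):=(D\alpha,\ Df+\alpha-q\varphi\alpha).
\]
Then $d_1d_0=0$. We shall see in \S\ref{iter-sect} that they linearize \eqref{gauge-eq} and \eqref{main-eq}.

In coordinates, $B^1$ and $B^2$ are finite direct sums of copies of $\cO_\rho$ and $\cO_\tau$. An operator between such sums is called {\it elementary} if its matrix entries are finite sums of finite compositions of the following maps:
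\begin{itemize}
\item on $\cO_\rho$ or $\cO_\tau$, the derivations $\theta_i$, the constant term map $\sum a_vt^v\mapsto a_0$, and multiplication by a Laurent polynomial with explicit coefficients;
\item the inclusion $\cO_\tau\to\cO_\rho$, and the maps $\sigma:\cO_\tau\to\cO_\rho$ and $\psi:\cO_\rho\to\cO_\tau$.
\end{itemize}
An elementary operator is described by finitely many bits, and it is also bounded for the Gauss norm.

\begin{thm}\label{htpy-thm}
For every $\varepsilon>0$ there are an elementary operator $H:B^2\to B^1$ and a bounded operator $Q:B^1\to B^0$ such that
\[
\|1-Hd_1-d_0Q\|<\varepsilon.
\]
\end{thm}

The proof occupies the next two subsections. We call an operator {\it admissible} if it is a limit of elementary operators in the operator norm. This class is closed under sums, compositions and limits. Laurent polynomials with explicit coefficients are dense, so the class contains multiplication on $\cO_\eta$ by any element of $\cO_\eta$, for $\eta=\rho,\tau$. For the same reason it contains every map of the form
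\begin{equation}\label{coef-eq}
y\longmapsto(\text{one coefficient of one coordinate of }y)\cdot(\text{a fixed vector}).
\end{equation}
In particular $D_i$, $\varphi:V_\tau\to V_\rho$, $\psi_F:V_\rho\to V_\tau$, $d_1$ and the inverses in Lemma \ref{radius-lem} (3) are admissible.

\subsection{Preliminaries to the proof}
\begin{lem}\label{exact-lem}
$\Ker\,d_1=\Image\,d_0$.
\end{lem}
\begin{proof}
Let $d_1(\alpha,f)=0$. Then $\alpha$ is closed and $q\varphi\alpha-\alpha=Df$, so the class of $\alpha$ is fixed by the Frobenius. By (R1), $\alpha=Dg$ for some $g\in V$. It follows that $D(f-\varphi g+g)=0$. By (R2), after adding a horizontal element to $g$, we have
\[
f=\varphi g-g+c\quad\text{with }c\in K.
\]
It remains to show $g\in V_\tau$. Applying $\psi_F$, we get $g=\psi_Fg+\psi_Ff-c$. If $g\in V_\eta$ with $1<\eta\leq\rho$, then this equation and Lemma \ref{radius-lem} (2) give $g\in V_{\eta^q}$. After finitely many repetitions we have $g\in V_\rho$, and one more gives $g\in V_\tau$.
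\end{proof}

\begin{lem}\label{param-lem}
There are an admissible $H_1:B^2\to B^1$, a bounded $Q_1:B^1\to B^0$ and a compact operator $\Theta$ on $B^1$ such that $H_1d_1+d_0Q_1=1-\Theta$.
\end{lem}
\begin{proof}
For each $v\in I\setminus\{0\}$ choose an index $i=i(v)$ with $v_i\ne0$. Define an admissible operator $J:V_\rho^m\to V_\rho$ by
\[
J\beta:=\sum_{v\in I\setminus\{0\}}t^v\varphi\bigl((v_i+qD_i)^{-1}\psi_F(t^{-v}\beta_i)\bigr),\qquad i=i(v).
\]
By \eqref{dec-eq} and \eqref{comm-eq},
\[
JD=1-\varphi\psi_F,\qquad J\varphi=0,\qquad\psi_FD=qD\psi_F,\qquad\psi_F\varphi=1.
\]
Put $H_1(\omega,\beta):=(-q^{-1}\psi_F\beta,\ J\beta)$ and $Q_1(\alpha,f):=(\psi_Ff,\ 0)$. Then
\begin{align*}
H_1d_1(\alpha,f)&=(\alpha-D\psi_Ff-q^{-1}\psi_F\alpha,\ \ f-\varphi\psi_Ff+J\alpha),\\
d_0Q_1(\alpha,f)&=(D\psi_Ff,\ \ \varphi\psi_Ff-\psi_Ff).
\end{align*}
The required identity holds with
\[
\Theta(\alpha,f):=(q^{-1}\psi_F\alpha,\ \psi_Ff-J\alpha).
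\]
Each of the three terms of $\Theta$ factors through the compact inclusion $V_\tau\to V_\rho$, or through its $m$-fold direct sum. Hence $\Theta$ is compact.
\end{proof}

\subsection{Proof of Theorem \ref{htpy-thm}}
Let $\cH$ be the norm closure of the space of operators $Hd_1+d_0Q$ on $B^1$, with $H$ admissible and $Q$ bounded. It is enough to show $1\in\cH$, since an admissible $H$ can then be replaced by a nearby elementary one.

By Lemma \ref{param-lem} we have $1-\Theta\in\cH$ and $d_1\Theta=(1-d_1H_1)d_1$. Therefore
\[
(Hd_1+d_0Q)\Theta=H(1-d_1H_1)d_1+d_0Q\Theta.
\]
Thus $\cH$ is stable under right multiplication by $\Theta$, and hence by the closure $\cC$ of $K[\Theta]$. Lemma \ref{compact-lem} in Appendix B provides $S,Y\in\cC$ such that
\[
1=(1-\Theta)S+Y
\]
and $\Lambda:=\Image\,Y$ is finite-dimensional. The first term lies in $\cH$. We show that $Y$ does too.

Write $\Lambda=\Lambda_0\oplus\Lambda_1$ with $\Lambda_0=\Lambda\cap\Ker\,d_1$. The coefficient functionals separate the points of $B^1$ and of $B^2$. Consequently, a linear map defined on a finite-dimensional subspace of either space extends to a finite sum of maps \eqref{coef-eq}. As $d_1$ is injective on $\Lambda_1$, we obtain an admissible $H_2$ with $H_2d_1=1$ on $\Lambda_1$. By Lemma \ref{exact-lem}, we obtain a bounded $Q_2$ with $d_0Q_2=1$ on $\Lambda_0$ and $Q_2=0$ on $\Lambda_1$. Then $H_2d_1+d_0Q_2$ is the identity on $\Lambda$, and
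\[
Y=(H_2d_1+d_0Q_2)Y\in\cH\cC\subset\cH.
\]
This proves Theorem \ref{htpy-thm}.\qed

\section{Computing Frobenius polynomials}
\subsection{$p$-adic approximation of the Frobenius matrix}\label{iter-sect}
The left hand sides of \eqref{main-eq}, with $(A_i,F)$ regarded as a variable in $B^1$, define a map
\[
\Psi:B^1\longrightarrow B^2.
\]
It is the sum of a bounded linear map and a bounded quadratic map, and it depends only on $U$, $h_1$, $h_2$ and $r$. The matrices of $\cE$ form a zero $u_*=(A_i,F)$ of $\Psi$.

\begin{thm}\label{iter-thm}
There are an elementary operator $H:B^2\to B^1$ and a vector $u_0\in B^1$, whose coordinates are Laurent polynomials with explicit coefficients, such that the sequence
\begin{equation}\label{iter-eq}
u_{j+1}:=\Phi(u_j),\qquad\Phi(u):=u-H\Psi(u),
\end{equation}
has the following properties.
\begin{enumerate}
\item[$(1)$] It converges in $B^1$ to some $u_\infty$, with $\|u_j-u_*\|\leq1$ and $\|u_j-u_\infty\|\leq p^{-j}$ for all $j$.
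\item[$(2)$] The last component of $u_\infty$ is $F_\infty=\lambda\gamma^{-1}F\sigma(\gamma)$, for some $\gamma\in\GL_r(R_\tau)$ and $\lambda\in1+p^2O_K$.
\end{enumerate}
\end{thm}
\begin{proof}
For $w\in B^1$ and small $b=(g,c)\in B^0$, let $b*w\in B^1$ be the transform \eqref{gauge-eq} of $w$ by $(\gamma,\lambda)=(1+g,1+c)$. If $\Psi(w)=0$, then $\Psi(b*w)=0$. Let $\partial_0$ be the derivative of $b\mapsto b*u_*$ at $0$, and $\partial_1$ the derivative of $\Psi$ at $u_*$. Let $\mu$ denote the automorphism of $B^1$ or $B^2$ which multiplies the components in $V_\rho$ on the right by $F$. Differentiating, and using \eqref{main-eq} in the second formula, we find
\begin{align*}
\partial_0(g,c)&=(Dg,\ F\sigma(g)-gF+cF),\\
\partial_1(\alpha,fF)&=(D\alpha,\ (Df+\alpha-q\varphi\alpha)F).
\end{align*}
Thus $\partial_0=\mu d_0$ and $\partial_1=\mu d_1\mu^{-1}$. The operators $\mu^{\pm1}$ are admissible. Conjugating Theorem \ref{htpy-thm} by $\mu$ and approximating once more, we get an elementary $H$ and a bounded $Q$ with
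\begin{equation}\label{small-eq}
\|1-H\partial_1-\partial_0Q\|\leq p^{-1}.
\end{equation}

The map $\Psi$ is polynomial, and $b*w$ is a convergent power series in $b$ and $w-u_*$. Hence there is a constant $C\geq1$ such that, for all small $\delta>0$ and all $w,\xi,b$ with $\|w-u_*\|,\|\xi\|,\|b\|\leq\delta$,
\begin{equation}\label{taylor-eq}
\begin{split}
\|\Psi(w+\xi)-\Psi(w)-\partial_1\xi\|&\leq C\delta\|\xi\|,\\
\|b*w-w-\partial_0b\|&\leq C\delta\|b\|.
\end{split}
\end{equation}
Enlarge $C$ so that it also bounds the norms of $H$, $Q$, $\partial_0$ and the multiplication of $V_\tau$. Fix such a $\delta$ with $C^2\delta\leq p^{-2}$. Choose $u_0$ of the stated form with $\|u_0-u_*\|\leq\delta/C^2$.

We compare $u_j$ with exact solutions $w_j$, defined by
\[
w_0:=u_*,\qquad\xi_j:=u_j-w_j,\qquad b_j:=Q\xi_j,\qquad w_{j+1}:=b_j*w_j.
\]
We claim that
\[
\Psi(w_j)=0,\qquad\|w_j-u_*\|\leq\delta,\qquad\|\xi_j\|\leq p^{-j}\delta/C^2.
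\]
This holds for $j=0$. Suppose it holds for $j$. Then $\|b_j\|\leq p^{-j}\delta/C$, so $w_{j+1}$ is defined and $\Psi(w_{j+1})=0$. By \eqref{taylor-eq} we have $\|w_{j+1}-w_j\|\leq p^{-j}\delta$, and hence $\|w_{j+1}-u_*\|\leq\delta$. Finally,
\[
\xi_{j+1}=\xi_j-H\Psi(w_j+\xi_j)-(b_j*w_j-w_j).
\]
By \eqref{taylor-eq}, this differs from $(1-H\partial_1-\partial_0Q)\xi_j$ by a vector of norm at most $C^2\delta\|\xi_j\|$. Now \eqref{small-eq} gives $\|\xi_{j+1}\|\leq p^{-1}\|\xi_j\|$, and the claim follows.

These estimates prove (1), with $u_\infty=\lim w_j$. Write $b_j=(g_j,c_j)$. The products
\[
\gamma:=(1+g_0)(1+g_1)\cdots,\qquad\lambda:=(1+c_0)(1+c_1)\cdots
\]
converge in $\GL_r(R_\tau)$ and $1+p^2O_K$. Their partial products transform $u_*$ into the $w_j$, so (2) follows in the limit.
\end{proof}

The operator $Q$ and the solutions $w_j$ are used only in the proof. To run \eqref{iter-eq} one needs just the finite data $h_1$, $h_2$, $H$ and $u_0$.

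\subsection{Algorithm for computing $P_x(\cF,T)$}\label{alg-sect}
Let $X$ and $\cF$ be as in the Main result. We first make some reductions, which do not depend on the input.

We may assume that $X$ is reduced. By noetherian induction it is enough to treat the points of one nonempty open subset, since membership is tested by evaluating fixed polynomials at $x$. We may thus assume that $X$ is smooth and connected and that $\cF$ is lisse. If $\dim X=0$, then $P_x(\cF,T)$ is obtained from a power of a fixed matrix over a number field. Otherwise we may assume $\dim X=m$.

The polynomial $P_x$ is multiplicative in exact sequences, so we may assume that $\cF$ is irreducible. Then $\cF$ is the twist, by a constant $\kappa\in\Ql^\times$, of a sheaf whose determinant has finite order (\cite[\S1.3]{De1}). The determinant at one point shows that $\kappa$ is algebraic. The twist replaces $T$ with $\kappa^nT$, so we may assume that $\det\cF$ has finite order.

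Let $E$ and $\cE$ be given by Theorem \ref{comp-thm}. By Lemma \ref{open-lem} in Appendix A, we may shrink $X$ to a standard $U$ on which $\cE$ is free. Restriction to a dense open subset of a smooth scheme preserves the irreducibility of $\cF$. Hence (R1) and (R2) hold on $U$ by Proposition \ref{rigid-prop}, and we can fix $H$ and $u_0$ as in Theorem \ref{iter-thm}.

\begin{center}{\large\bf Algorithm}\end{center}

Let $x\in U(k_n)$. Put $N_1=c_1n$ and $N=c_2n$, where the constant $c_1$, and then $c_2$, are sufficiently large integers.

\medskip

\noindent{\bf Step 1}.
Run $N$ steps of \eqref{iter-eq}, with the truncations described in \S\ref{bit-sect}. By Theorem \ref{iter-thm} (1) this gives $F_\infty$ modulo $p^N$. Its coordinates are Laurent polynomials of degree $O(N)$.

\medskip

\noindent{\bf Step 2}.
Compute $\tilde x$, the matrix
\[
M:=F_\infty(\tilde x)\,\sigma_n(F_\infty(\tilde x))\cdots\sigma_n^{n-1}(F_\infty(\tilde x))
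\]
and the polynomial $\det(1-TM)$. By \eqref{norm-eq} and Theorem \ref{iter-thm} (2),
\[
\det(1-TM)=P_x(\cF,\lambda^nT),\qquad\det M=\lambda^{rn}\times(\text{a root of unity}).
\]
The $p$-adic logarithm kills roots of unity, and $\lambda\in1+p^2O_K$. Therefore
\[
\lambda^n=\exp(r^{-1}\log\det M).
\]
Compute this number and remove it from the polynomial. The entries of $F_\infty(\tilde x)$ are bounded independently of $x$, so the whole step loses $O(n)$ digits. For $c_2$ large, we obtain $P_x(\cF,T)\in K[T]$ modulo $p^{N_1}$.

\medskip

\noindent{\bf Step 3}.
Let $\beta$ be $q^{r^2n}$ times a coefficient of $P_x(\cF,T)$. By Theorem \ref{comp-thm} (1), $\beta$ lies in the ring of integers $O_E$, and its complex conjugates have absolute value at most $2^rq^{r^2n}$. Step 2 determines $\beta$ modulo the ideal
\[
\mathfrak a:=O_E\cap p^{N_1}O_K.
\]
Compute a basis of $\mathfrak a$ and a representative of $\beta+\mathfrak a$ by linear algebra over $\Z/p^{N_1}\Z$. The norm of a nonzero element of $\mathfrak a$ is divisible by $p^{N_1}$, so one of its conjugates has absolute value at least $p^{N_1/[E:\Q]}$. For $c_1$ large, every other element of $\beta+\mathfrak a$ is therefore longer than $\beta$, in the Minkowski embedding, by a factor exceeding $2^{[E:\Q]}$. Lattice reduction and Babai's nearest plane algorithm \cite{Ba} return $\beta$ exactly.

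\subsection{Bit Complexity}\label{bit-sect}
Call a Laurent polynomial {\it of size $N$} if it has degree $O(N)$ and its coefficients have $O(N)$ digits. By Kronecker substitution, two such polynomials can be multiplied in $\tO(N^{m+1})$ bit operations. The same bound holds for applying a fixed elementary operator, and the results are again of size $N$.

To evaluate $\Psi$ we need $\theta_ie_a$ and $\sigma(e_a)$ to $O(N)$ digits. They are polynomial expressions in $t^{\pm1}$, $z_1$, $z_2$ and the four elements
\[
(\partial h_1/\partial z_1)^{-1},\quad(\partial h_2/\partial z_2)^{-1},\quad\sigma(z_1),\quad\sigma(z_2).
\]
Each of these four, say $y$, is a root of a polynomial $G$ whose coefficients are integral and already computed, with $G'(y)$ invertible modulo $p$. Fix a lifting $y'$ of $G'(y)^{-1}$ mod $p$. If $y_j\equiv y$ mod $p^j$ with $j\geq1$, then $y_j-y'G(y_j)\equiv y$ mod $p^{j+1}$. By \eqref{tail-eq}, the reduction of $y$ modulo $p^j$ has degree $O(j)$. This preparation therefore costs $\tO(N^{m+2})$.

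Consider Step 1. All the operations which make up $\Phi$ are bounded for the Gauss norm. Hence $\Phi$ is Lipschitz for this norm on the ball $\|u-u_*\|_1\leq1$, say with constant $p^a$ for an integer $a\geq0$. Put $N':=(a+1)N$. The exact iterates $u_j$ are bounded in $B^1$. By \eqref{tail-eq} there is an integer $d=O(N)$, {\it independent of $j$}, such that all terms of $u_j$ of degree $>d$ vanish modulo $p^{N'}$.

Let $\tilde u_0$ be $u_0$ modulo $p^{N'}$. To obtain $\tilde u_{j+1}$, compute $\Phi(\tilde u_j)$ modulo $p^{N'}$ and delete the terms of degree $>d$. Deleting terms does not increase the Gauss norm, and it changes $u_{j+1}$ by at most $p^{-N'}$. By induction,
\[
\|\tilde u_j-u_j\|_1\leq p^{aj-N'}\leq p^{-N}\qquad(0\leq j\leq N),
\]
and in particular $\tilde u_j$ stays in the ball. Thus $\tilde u_N\equiv u_\infty$ mod $p^N$. Each evaluation of $\Phi$ consists of a bounded number of operations on polynomials of size $N$. Step 1 costs $\tO(N^{m+2})$.

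Consider Step 2. We represent $W(k_n)$ by a monic lifting of the polynomial defining $k_n$. A ring operation with $O(N)$ digits costs $\tO(nN)$. The Teichm\"uller coordinates of $\tilde x$ take $\tO(n)$ ring operations, by Newton's method for $t^{q^n-1}=1$, and the $z$-coordinates take $O(\log N)$. The evaluation of $F_\infty$ takes $O(N^m)$. The image under $\sigma_n$ of the generator of $W(k_n)$ takes $\tO(n)$, again by Newton's method. Once the image of the generator under $\sigma_n^j$ is known, $\sigma_n^j$ can be applied in $O(n)$ ring operations by Horner's rule. The partial products $M_j$ of $M$ satisfy
\[
M_{i+j}=M_i\,\sigma_n^i(M_j),
\]
so binary powering gives $M$, together with the required images of the generator, in $\tO(n)$ ring operations. The logarithm and the exponential cost $\tO(N^2)$ bit operations. Step 2 costs $\tO((n+N^m)nN)$.

Step 3 deals with lattices of fixed dimension and integers of $O(n)$ bits, and costs $O(n^3)$. Since $N=O(n)$ and $m\geq1$, the total is $\tO(n^{m+2})$. This completes the proof of the Main result.\qed

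\section{Appendix A : Standard open subsets}
The construction below is a form of Abhyankar's trick; compare \cite{Ke2}.

\begin{lem}\label{open-lem}
Let $X$ be smooth and connected of dimension $m\geq1$ over $k$, and let $\cE$ be an overconvergent $F$-isocrystal of rank $r$ on $X$. There is a dense open subset $U\subset X$ which is standard and on which the module underlying $\cE$ is free.
\end{lem}
\begin{proof}
We may assume that $X$ is affine. Then $\cE$ gives a projective module of rank $r$ over the Monsky--Washnitzer algebra. Choose a finitely generated lattice in it over the integral weak completion. The local rings of the latter at the generic points of the special fiber are discrete valuation rings, so the lattice is free of rank $r$ there. After shrinking $X$, its reduction is generated by $r$ elements. By Nakayama's lemma their liftings generate the module, and so they form a basis. Freeness is preserved by further shrinking.

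As $k$ is perfect, the function field of $X$ is a simple separable extension of a rational function field $k(s)=k(s_1,\ldots,s_m)$. Hence $X$ has a dense open subset with coordinate ring
\[
k[s,g^{-1}][z_2]/(\overline h_2),
\]
where $g\in k[s]$ is nonconstant, $\overline h_2$ is monic, and $\partial\overline h_2/\partial z_2$ is a unit. After a substitution $s_i\mapsto s_i+s_1^{n_i}$ for $i\geq2$ and a scaling, $g$ is monic in $s_1$. Put
\[
z_1:=s_1,\qquad t_1:=s_1+g^{-p},\qquad t_i:=s_i\quad(i\geq2),
\]
\[
\overline h_1:=g(z_1,t_2,\ldots,t_m)^p\,(z_1-t_1)+1.
\]
Then $\overline h_1$ is monic in $z_1$ and $k[t,z_1]/(\overline h_1)=k[s,g^{-1}]$. Moreover $\partial\overline h_1/\partial z_1=g^p$ is a unit in this ring. Inverting $t_1\cdots t_m$ gives $U$.
\end{proof}

\section{Appendix B : Compact operators}
The next lemma is extracted from Serre's $p$-adic Riesz theory \cite{Se}.

\begin{lem}\label{compact-lem}
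Let $\Theta$ be a compact operator on a Banach space over $K$, and let $\cC$ be the norm closure of $K[\Theta]$. There are $S,Y\in\cC$ such that $Y$ has finite rank and $1=(1-\Theta)S+Y$.
\end{lem}
\begin{proof}
Since $K$ is discretely valued, the space has an orthonormal basis for an equivalent norm. By \cite[Propositions 7 and 10]{Se}, the Fredholm determinant $\Delta(z)=\det(1-z\Theta)$ is entire, and the resolvent $G(z)=\Delta(z)(1-z\Theta)^{-1}$ is an entire series with coefficients in $K[\Theta]$. Expand
\[
\Delta(z)=\sum_{j\geq0}\Delta_j(z-1)^j,\qquad G(z)=\sum_{j\geq0}G_j(z-1)^j,
\]
so that $G_j\in\cC$, and put $G_{-1}:=0$. Comparing coefficients in $(1-z\Theta)G(z)=\Delta(z)$, we get
\[
(1-\Theta)G_j-\Theta G_{j-1}=\Delta_j.
\]
As $\Delta(0)=1$, there is a least $\nu$ with $\Delta_\nu\ne0$. Induction on $j$ gives $(1-\Theta)^{j+1}G_j=0$ for $j<\nu$. Put
\[
S:=\Delta_\nu^{-1}G_\nu,\qquad Y:=-\Delta_\nu^{-1}\Theta G_{\nu-1}.
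\]
Then $1=(1-\Theta)S+Y$, and the image of $Y$ lies in $\Ker(1-\Theta)^\nu$. On this kernel the identity equals the compact operator $1-(1-\Theta)^\nu$, so the kernel is finite-dimensional.
\end{proof}

\end{document}
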